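# A short proof of McCarty's edge bound for the Colin de Verdière parameter

Claude

*Autonomous unpublished manuscript*

**Abstract.** McCarty proved that an $n$-vertex graph with Colin de Verdière parameter $\mu$ has at most $\mu n-\binom{\mu+1}{2}$ edges if it is chordal, if its complement is chordal, if $\mu\ge n-6$, or if $\mu\le 7$. We prove the first three cases by one short argument about a vertex of minimum degree. The only property of $\mu$ that the argument quotes is minor-monotonicity. The fourth case also uses the Song–Thomas theorem on $K_9$ minors, as the original proof does. The same method extends the range $\mu\ge n-6$ to $\mu\ge n-7$.

## 1. Introduction

Graphs are finite and simple. We write $e(G)$ for the number of edges of $G$, $\overline G$ for its complement, $\omega(G)$ for its clique number, and $\mu(G)$ for its Colin de Verdière parameter.

**Theorem 1** (McCarty [8]). *Let $t\ge0$ be an integer, and let $G$ be a graph with $n\ge t$ vertices and $\mu(G)\le t$. Suppose that one of the following holds:*

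- *(a) $G$ is chordal;*
- *(b) $\overline G$ is chordal;*
- *(c) $n\le t+6$;*
- *(d) $t\le 7$.*

*Then*
$$e(G)\le tn-\binom{t+1}{2}. \tag{1}$$

Taking $t=\mu(G)$ gives the main theorem of [8] as stated there. Inequality (1) is equivalent to $e(\overline G)\ge\binom{n-t}{2}$, so a graph that violates it has $n\ge t+2$.

### The previous proof

To my knowledge, the proof in [8] is the only one in the literature. Case (a) is easy, and the other cases have separate arguments.

- Case (b) uses the theorem of Mitchell and Yengulalp [9] that $\mu(F)+\mu(\overline F)\ge |V(F)|-2$ for chordal $F$. It also uses Fallat and Mitchell's determination of $\mu$ for chordal graphs [3].
- Case (d) uses the extremal theorems for complete minors of Mader [7], Jørgensen [5], and Song and Thomas [10]. It also uses the theorem of Kotlov, Lovász and Vempala [6] on complements of planar graphs.
- Case (c) is the longest. It uses case (d), the same theorem from [6], and the description in [6] of the graphs with $\mu\ge n-3$. It also needs the characterizations of planar and outerplanar graphs, both by $\mu$ and by forbidden subdivisions. It then analyses subdivisions of $K_4$, $K_{2,3}$, $K_5$ and $K_{3,3}$ in $\overline G$.

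### What is new

We prove (b) and (c) together. In a smallest counterexample, minimum degree $t+1$ yields a large clique, and minimum degree $t+2$ yields a minor whose complement is a forest of stars. If the minimum degree is larger, then $\overline G$ is sparse enough that a suitable matrix can be constructed directly. This argument quotes none of the theorems listed above, involves no planarity or subdivisions, and is independent of (d).

For (d) we keep one of those theorems, that of Song and Thomas. Its proof is computer-assisted, and we do not simplify it. It is used only in Section 4.

The proof of Theorem 1 occupies Sections 2–4. Section 5, which is not needed for Theorem 1, proves the following extension.

**Theorem 2.** *Condition (c) in Theorem 1 can be replaced by $n\le t+7$.*

Several ideas are borrowed. Counting triangles in a minimal counterexample goes back to Mader [7], and contracting the non-neighbours of a vertex is a standard step in [5, 10]. The link between $\mu$ and orthogonal spheres is due to Kotlov, Lovász and Vempala [6]. The two bounds in Lemma 4 are known from [6] and [9], and we give short direct proofs of both.

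## 2. One matrix

The parameter $\mu(G)$ is the largest corank of a real symmetric matrix $M$, indexed by $V(G)$, with the following properties.

- **(M1)** For $u\ne v$, we have $M_{uv}<0$ if $uv\in E(G)$, and $M_{uv}=0$ otherwise.
- **(M2)** $M$ has exactly one negative eigenvalue, counted with multiplicity.
- **(M3)** If $X$ is symmetric, $MX=0$, and $X_{uv}=0$ whenever $u=v$ or $uv\in E(G)$, then $X=0$.

(In [8], $\mu$ of a disconnected graph is defined as the maximum over its components. The two conventions differ only for edgeless graphs [4], for which (1) is trivial.)

We use the fact that $\mu(H)\le\mu(G)$ whenever $H$ is a minor of $G$ [1, 4]. The matrix with all entries $-1$ shows that $\mu(K_m)\ge m-1$. We also use the fact that every nonempty chordal graph has a *simplicial* vertex, that is, a vertex whose neighbours form a clique [2].

**Lemma 3.** *Let $F$ be a chordal graph on $n$ vertices. Give each vertex $v$ a point $p_v\in\mathbb R^d$ and a nonzero real weight $w_v$, and put*
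$$M_{uv}=w_u+w_v-\|p_u-p_v\|^2\qquad\text{for all }u,v\in V(F).$$
*Suppose that $M_{uv}=0$ for $uv\in E(F)$, that $M_{uv}<0$ for $uv\in E(\overline F)$, and that $M$ is not positive semidefinite. Then $\mu(\overline F)\ge n-d-2$.*

*Proof.* Condition (M1) for $\overline F$ is assumed. With $a_v=w_v-\|p_v\|^2$ we have
$$M_{uv}=2\,p_u\cdot p_v+a_u+a_v .$$
So $M$ has rank at most $d+2$, and its quadratic form is nonnegative on the hyperplane $\sum_v x_v=0$. Hence $M$ has at most one negative eigenvalue, and (M2) follows.

Suppose that $X\neq0$ violates (M3). Let $U$ index the nonzero columns of $X$, and let $v$ be simplicial in $F[U]$. By symmetry of $X$, the support $Q$ of column $v$ lies in $U\cap N_F(v)$. So $Q$ is a nonempty clique of $F$, and the submatrix of $M$ on $Q$ is diagonal. For $q\in Q$ we get $(MX)_{qv}=2w_qX_{qv}\ne0$, a contradiction. ∎

A *star forest* is a graph in which every component is a star or a single vertex.

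**Lemma 4.** *Let $F$ be a graph on $n$ vertices.*

- *(i) If $F$ is a star forest, then $\mu(\overline F)\ge n-3$.*
- *(ii) If $F$ is chordal and $\omega(F)\le d$, then $\mu(\overline F)\ge n-d-2$.*

*Proof.* (i) Place every vertex of the $i$th component at the point $2i\in\mathbb R$. In each component with an edge, give one centre weight $1$. Give all other vertices weight $-1$. An off-diagonal entry of $M$ is then $0$ for a centre and one of its leaves, and at most $-2$ otherwise. Some diagonal entry is negative, so Lemma 3 applies with $d=1$.

(ii) We construct closed balls in $\mathbb R^d$, with centres $p_v$ and radii $r_v>0$, such that

- adjacent vertices $u,v$ have orthogonal balls, meaning $\|p_u-p_v\|^2=r_u^2+r_v^2$;
- distinct nonadjacent vertices have disjoint balls.

This is trivial for $n=1$. Otherwise let $v$ be simplicial, and take balls for $F-v$ by induction. Extend $N(v)$ to a maximal clique $Q$ of $F-v$. Since $|Q|\le d$, there are orthonormal vectors $e_q\in\mathbb R^d$ for $q\in Q$. The centres $p_q$ have the same mutual distances as the points $r_qe_q$, so after an isometry we may assume $p_q=r_qe_q$.

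The origin now lies in the ball of every $q\in Q$. It lies in no other ball, because every other vertex of $F-v$ has a non-neighbour in $Q$.

At the origin, the functions $x\mapsto\|x-p_q\|$ have values $r_q$ and linearly independent gradients $-e_q$. By the implicit function theorem, for small $\varepsilon>0$ there are points $x_\varepsilon$, tending to the origin as $\varepsilon\to0$, with
$$\|x_\varepsilon-p_q\|=\begin{cases}\sqrt{r_q^2+\varepsilon^2}&\text{if }q\in N(v),\\ r_q+2\varepsilon&\text{if }q\in Q\setminus N(v).\end{cases}$$
Give $v$ the ball with centre $x_\varepsilon$ and radius $\varepsilon$. It has the required relation to each ball of $Q$, and for small $\varepsilon$ it misses all the others. This completes the construction.

Put $w_v=r_v^2$. Then $M_{uv}=0$ on the edges of $F$. On an edge of $\overline F$ we have $M_{uv}<-2r_ur_v$, so $M_{uu}M_{vv}-M_{uv}^2<0$ and $M$ is not positive semidefinite. Thus Lemma 3 applies unless $F$ is complete. In that case $n\le d$ and there is nothing to prove. ∎

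## 3. Cases (a), (b) and (c)

**Lemma 5.** *Let $u$ be a vertex of minimum degree $\delta$ in $G$. Put $A=N(u)$ and $B=V(G)\setminus(A\cup\{u\})$. Suppose that $B\neq\emptyset$ and that $G[B]$ is connected or has an isolated vertex. Then $G$ has a minor on $\delta+2$ vertices whose complement is the disjoint union of a subgraph of $\overline G[A]$ and a star with at least one edge.*

*Proof.* If $z$ is isolated in $G[B]$, delete $B\setminus\{z\}$. The vertex $z$ has at least $\delta=|A|$ neighbours, so it is adjacent to all of $A$.

Otherwise contract $B$ to one vertex $z$. A vertex $a\in A$ that is not adjacent to $z$ has all its neighbours in $(A\cup\{u\})\setminus\{a\}$. This set has size $\delta$, so $a$ is adjacent to all of it.

In the complement of either minor, $z$ is adjacent to $u$, and every neighbour of $z$ has degree one. So the component containing $z$ is a star, and the rest is a subgraph of $\overline G[A]$. ∎

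*Proof of Theorem 1(a)–(c).* Each of the three conditions is preserved by deleting a vertex. Conditions (b) and (c) are also preserved by contracting an edge $xy$. This is clear for (c). For (b), the contraction replaces $x$ and $y$ in $\overline G$ by one vertex joined to their common neighbours in $\overline G$. These form a clique, since $\overline G$ has no induced 4-cycle. The new vertex is therefore simplicial, and the complement stays chordal.

Fix $t$ and one of the conditions, and let $G$ be a counterexample with as few vertices as possible. Recall that $n\ge t+2$. We show that $\mu(G)\ge t+1$, a contradiction.

The right side of (1) drops by $t$ when $n$ drops by one. By minimality, deleting any vertex removes more than $t$ edges, so $G$ has minimum degree $\delta\ge t+1$. Under (a), a simplicial vertex therefore lies in a $K_{t+2}$, and we are done, as in [8].

Assume (b) or (c). By minimality again, contracting any edge removes more than $t$ edges, so every edge lies in at least $t$ triangles. Choose $u$ of degree $\delta$, and define $A$ and $B$ as in Lemma 5. Then
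$$\text{every vertex of }A\text{ has at least }t\text{ neighbours in }A. \tag{2}$$

**Case 1: $\delta=t+1$.** By (2), $A\cup\{u\}$ is a clique on $t+2$ vertices, so $\mu(G)\ge t+1$.

**Case 2: $\delta=t+2$.** If $B=\emptyset$, then $G=K_{t+3}$ and we are done. Otherwise at most one component of $G[B]$ contains an edge. Under (b) this is because $\overline G$ has no induced 4-cycle, and under (c) it is because $|B|=n-t-3\le3$. So Lemma 5 applies. By (2), $\overline G[A]$ has maximum degree at most one. Hence $G$ has a minor on $t+4$ vertices whose complement is a star forest. Lemma 4(i) gives $\mu(G)\ge t+1$.

**Case 3: $\delta\ge t+3$.** Put $d=n-t-3\geq 1$. Then $\overline G$ has maximum degree at most $d-1$. We claim that $\overline G$ is a spanning subgraph of a chordal graph $F$ with $\omega(F)\le d$.

If $\overline G$ is chordal, take $F=\overline G$. Otherwise (c) holds, so $d\le3$. Since $\overline G$ contains a cycle, $d=3$, and the components of $\overline G$ are paths and cycles. Form $F$ by joining one vertex of each cycle to all other vertices of that cycle. This proves the claim.

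As $\overline F$ is a subgraph of $G$, Lemma 4(ii) gives $\mu(G)\ge n-d-2=t+1$. ∎

## 4. Case (d)

**Theorem** (Song and Thomas [10]). *A graph with $m\ge9$ vertices and at least $7m-27$ edges has a $K_9$ minor, or is isomorphic to $K_{2,2,2,3,3}$, or is obtained from disjoint copies of $K_{1,2,2,2,2,2}$ by repeatedly identifying cliques of size six.*

Contracting an edge between the two parts of size three turns $K_{2,2,2,3,3}$ into $K_{1,2,2,2,2,2}$. So every graph satisfying the hypothesis has $K_9$ or $K_{1,2,2,2,2,2}$ as a minor.

*Proof of Theorem 1(d).* Suppose that $G$ violates (1). Add $7-t$ new vertices, each adjacent to every other vertex. The resulting graph $G'$ has $m=n+7-t\ge9$ vertices, and
$$e(\overline{G'})=e(\overline G)<\binom{n-t}{2}=\binom{m-7}{2}.$$
Equivalently, $e(G')\ge7m-27$. So $G'$ has $K_9$ or $K_{1,2,2,2,2,2}$ as a minor.

Discard exactly $7-t$ branch sets of this minor, including all those that contain a new vertex. What remains is a minor of $G$. It is either $K_{t+2}$ or a graph on $t+4$ vertices whose complement has maximum degree at most one. In both cases $\mu(G)\ge t+1$, using Lemma 4(i) in the second. This is a contradiction. ∎

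This completes the proof of Theorem 1.

## 5. The extension to $\mu\ge n-7$

We need two more instances of Lemma 3. Both bounds also follow from [6].

**Lemma 6.** *Let $F$ be a graph on $n\geq 3$ vertices.*

- *(i) If every component of $F$ is a path, then $\mu(\overline F)\ge n-3$.*
- *(ii) If $F$ is the disjoint union of a star with at least one edge and a graph $F_0$ of maximum degree at most two, then $\mu(\overline F)\ge n-4$.*

*Proof.* By minor-monotonicity we may add edges to $F$.

(i) We may assume that $F$ is a path. Place its vertices in order at $1,\dots,n\in\mathbb R$, each with weight $\frac12$. Then $M_{ij}=1-(i-j)^2$ has the required signs, and $M_{11}M_{33}-M_{13}^2<0$. Apply Lemma 3 with $d=1$.

(ii) Number the vertices of $F_0$ component by component. List each path in order, and list each cycle $c_1c_2\cdots c_k$ as $c_1,c_2,c_k,c_3,c_{k-1},\dots$. Adjacent vertices get numbers that differ by at most two. So we may assume that distinct $i,j$ are adjacent in $F_0$ exactly when $|i-j|\le2$. Then $F$ is chordal.

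Give vertex $i$ weight $\frac12$ and the point
$$p_i=\Big(\frac i2,\ (-1)^i\frac{\sqrt3}{4}\Big).$$
These points form a strip of equilateral triangles. Adjacent vertices are at distance $1$, and nonadjacent ones are farther apart. Place the whole star at one point far from the strip, with weight $1$ at its centre and $-1$ at its leaves. The leaves give negative diagonal entries, so Lemma 3 applies with $d=2$. ∎

*Proof of Theorem 2.* By Theorem 1(c), a counterexample $G$ has $n=t+7$, and every graph obtained from it by deleting a vertex or contracting an edge satisfies (1). As in Section 3, and with the same notation, it follows that $\delta\ge t+1$ and that (2) holds. Here $|B|=t+6-\delta$. In each case below we obtain the contradiction $\mu(G)\ge t+1$.

- If $\delta=t+1$, the argument of Case 1 applies.
- If $\delta=t+2$, then $|B|=4$, and the argument of Case 2 applies unless $G[B]$ consists of two disjoint edges. In that event, any $z\in B$ has at most one non-neighbour in $A$. The complement of $G[A\cup\{u,z\}]$ then consists of a matching in $A$, the edge $uz$, and at most one edge from $z$ to $A$. Its components are paths, so Lemma 6(i) applies on these $t+4$ vertices.
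- If $\delta=t+3$, then $|B|=3$, so Lemma 5 gives a minor on $t+5$ vertices. By (2), $\overline G[A]$ has maximum degree at most two. So Lemma 6(ii) applies to the complement of this minor.
- If $\delta\ge t+4$, then $\overline G$ has maximum degree at most two. Triangulate its cycles as in Case 3. Lemma 4(ii) with $d=3$ gives $\mu(G)\ge n-5>t$. ∎
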